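\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}

\DeclareMathOperator{\KP}{\mathrm{K}}
\DeclareMathOperator{\E}{\mathrm{E}}
\DeclareMathOperator{\D}{\mathrm{D}}
\newcommand{\cnd}{\mskip 1mu|\mskip 1mu}
\let\le=\leqslant
\let\ge=\geqslant
\let\eps=\varepsilon

\title{The Sharp Threshold for the Prefix Information Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The prefix information distance between $x$ and $y$ is the length of a shortest self-delimiting program that turns each of the two strings into the other.
  Bauwens proved that for $n$-bit strings it equals $\max(\KP(x\cnd y),\KP(y\cnd x))+O(1)$ when this maximum is at least $1.01\log n$.
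  We show that $\log n$ suffices, and that this threshold is optimal up to an additive constant.
  The same threshold works for sets of every size: a shortest self-delimiting program that prints an $s$-element set $S\subseteq\{0,1\}^n$ from each of its elements has length $\max_{x\in S}\KP(S\cnd x)+O(\log s)$ when the maximum is at least~$\log n$.
  The previous threshold was $(5s)^s\log n$, and the result answers a question of Bauwens.
  Finally, we show that the two strings need not have the same length if the threshold is raised by $O(\log\log n)$.
\end{abstract}

\section{Introduction}

The conditional prefix complexity $\KP(x\cnd y)$ tells how long a self-delimiting program must be to produce $x$ from~$y$.
Bennett, G\'acs, Li, Vit\'anyi and Zurek~\cite{bglvz} asked for a single program that works in both directions, and called its minimal length the \emph{information distance}.
Up to a constant, such a program needs at least
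\[
  \E(x,y)\;=\;\max\{\KP(x\cnd y),\KP(y\cnd x)\}
\]
bits, and they proved that $\E(x,y)+O(\log\E(x,y))$ bits are enough.
The same problem can be posed for a finite set $S$ of strings.
Let $\D(S)$ be the minimal length of a self-delimiting program that prints $S$ whichever element of $S$ it gets as input, and let $\E(S)=\max_{x\in S}\KP(S\cnd x)$.
For plain complexity, Vit\'anyi~\cite{vitanyi} showed that the corresponding two quantities differ by $O(\log\#S)$, and that a term of this order is needed.

The prefix case is more delicate. To our knowledge, the best results are those of Bauwens~\cite{precise}, which extend~\cite{stacs}.
For pairs, they apply to four variants of the distance that we recall in section~\ref{sec:def}.
\begin{itemize}[leftmargin=*,label=--,itemsep=1pt]
  \item For $n$-bit strings with $\E(x,y)\ge 1.01\log n$, the distances equal $\E(x,y)+O(1)$. (The proof given there reaches $\log n+O(\log\log n)$.)
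  \item For some $n$-bit strings, the distances exceed $\E(x,y)$ by $\Omega(\log\log n)$.
  \item For $s$-element sets $S\subseteq\{0,1\}^n$ with $\E(S)\ge(5s)^s\log n$, we have $\D(S)=\E(S)+O(\log s)$.
\end{itemize}
Since $\E(S)\le O(sn)$, the last statement only covers sets with $O(\log n)$ elements.
In~\cite[section~8]{precise} it is asked whether its assumption can be relaxed to $\E(S)\ge1.01\log(ns)$.

\bigskip
\noindent
Our main result gives a positive answer, with a threshold that does not depend on $s$ and that is smaller than the known one even for pairs.

\begin{theorem}\label{th:main}
  For all $n$ and all $S\subseteq\{0,1\}^n$ with $\#S\ge2$,
  \[
    \D(S)\;\le\;\max\{\E(S),\,\log n\}\;+\;11\log\#S\;+\;O(1).
  \]
  Thus $\D(S)=\E(S)+O(\log\#S)$ whenever $\E(S)\ge\log n$.
  In particular, for $n$-bit strings with $\E(x,y)\ge\log n$, all four prefix distances equal $\E(x,y)+O(1)$.
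\end{theorem}

\noindent
The term $O(\log\#S)$ cannot be avoided, see~\cite[section~7.2]{precise}; we did not try to minimize the factor~11.
Because $\E$ satisfies the triangle inequality up to $O(1)$, the theorem also gives this inequality for each of the four distances on $n$-bit strings, as soon as the sum on its right-hand side is at least~$\log n$.

The second result describes what happens $t$ bits below the threshold: the worst-case error is $(1+o(1))\log t$.

\begin{theorem}\label{th:gap}
  Let $t$ be larger than some absolute constant, and let $\log n\ge t$. Consider the pairs of $n$-bit strings with $\E(x,y)\ge\log n-t$.
  \begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
    \item For every such pair, the four distances are at most $\E(x,y)+\log t+2\log\log t+O(1)$.
    \item For some such pair, the four distances are at least $\E(x,y)+\log t-3\log\log t-O(1)$.
  \end{enumerate}
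\end{theorem}

\noindent
Hence the assumption $\E(x,y)\ge\log n-t(n)$, with $0\le t(n)\le\log n$, guarantees constant precision if and only if $t(n)$ is bounded.
For $t=\log n$, item~(b) gives a gap of $\log\log n-O(\log\log\log n)$, a bound that is announced in a remark in~\cite[section~5.2]{precise}.

The last result is about strings of different lengths.
For these, the estimate of~\cite[section~6.7]{precise} contains an extra term proportional to $\E(\lceil\log|x|\rceil,\lceil\log|y|\rceil)$, even when $\E(x,y)$ is large. We remove this term.

\begin{theorem}\label{th:lengths}
  If $x$ and $y$ have length at most $n$, where $n\ge2$, and $\E(x,y)\ge\log n+19\log\log n$, then all four prefix distances equal $\E(x,y)+O(1)$.
\end{theorem}

\bigskip
\noindent
The proofs use the allocation game of~\cite{precise}.
From that paper we also take two ideas for the upper bounds: to give each string pseudorandom regions of the Cantor space, and to treat strings that often appear together as one group.
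The new part is a merging procedure whose losses telescope, so that it can be repeated on arbitrarily many scales (section~\ref{ss:merge}).
It borrows the union-by-size rule from data structures, and resolves conflicts in the manner of online contention resolution~\cite{fsz}.
We also use almost independent variables on a small sample space, as in~\cite{naor}, and a pessimistic estimator, as in~\cite{raghavan}.

The lower bound is a more economical version of the star strategy of~\cite[section~5]{precise}, which builds on~\cite{gacs}.
It saves vertices by forming stars from vertices that are in the same state, as Bar-Noy, Motwani and Naor~\cite{bmn} did for online edge coloring.
That problem has a similar threshold, at degrees logarithmic in the number of vertices~\cite{bmn,bsvw}.
There, however, all edges ask for the same amount of space, while our difficulty comes entirely from mixing sizes.

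Section~\ref{sec:def} contains the definitions.
The three theorems are proven in sections~\ref{sec:main}, \ref{sec:gap} and~\ref{sec:lengths}, and section~\ref{sec:open} lists open questions.

\section{The prefix distances}\label{sec:def}

Logarithms are binary, $[r]=\{1,\ldots,r\}$, and $O(\cdot)$ hides constants that depend only on the choice of optimal machines.
The interval $[p]$ consists of all infinite binary sequences that start with the string~$p$. Two strings are \emph{incomparable} if their intervals are disjoint.

A partial computable function $U(p,x)$ is \emph{prefix-free} if, for each $x$, the programs $p$ on which it halts are pairwise incomparable.
It is \emph{prefix-stable} if $U(p,x)=y$ implies $U(pq,x)=y$ for all~$q$.
Consider the least length of a $p$ with $U(p,x)=y$ and $U'(p,y)=x$.
We may take the machines prefix-free or prefix-stable, and we may require $U=U'$ (non-bipartite) or not (bipartite).
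In each case some machines make this length minimal up to $O(1)$, and this defines the four distances of~\cite[section~4.1]{precise}.
Up to $O(1)$, the non-bipartite prefix-free distance is the largest, the bipartite prefix-stable one is the smallest, and all are at least $\E(x,y)$.

For sets, $\D(S)=\min\{|p| : U(p,x)=S\text{ for all }x\in S\}$, where $U$ is a prefix-free machine that minimizes this function up to~$O(1)$.
Clearly $\E(S)\le\D(S)+O(1)$.
For $x\ne y$, the values $\D(\{x,y\})$ and $\E(\{x,y\})$ agree up to $O(1)$ with the largest distance and with $\E(x,y)$. For $x=y$ all these quantities are bounded.

We use the Kraft--Chaitin lemma, see~\cite[chapter~4]{usv}: if lengths $d_1,d_2,\ldots$ with $\sum2^{-d_i}\le1$ arrive one by one, an algorithm can immediately assign to them pairwise incomparable strings of these lengths.

\section{Proof of theorem~\ref{th:main}}\label{sec:main}

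\subsection{A winning strategy suffices}\label{ss:game}

Fix $n$ and $s\ge2$. The $n$-bit strings are called \emph{vertices}.
In each round Alice makes a new \emph{request} $e=(S_e,k_e)$, consisting of a set of $s$ vertices and an integer \emph{length}~$k_e\ge0$.
Its \emph{weight} is $w_e=2^{-k_e}$.
For a set $T$ of vertices, let $w(T)$ be the total weight of the requests $e$ with $T\subseteq S_e$ made so far, including the current one.
Alice must keep $w(\{v\})\le1$ for every vertex~$v$.

Bob immediately answers each request with a string. Requests whose sets intersect must get incomparable answers.
He \emph{wins with overhead $c$} if he can always do this with answers of length at most $k_e+c$.

\begin{proposition}\label{prop:game}
  If all lengths are at least $\log n$, then Bob wins with overhead $9\log s+O(1)$.
\end{proposition}

\begin{proof}[Proof of theorem~\ref{th:main} from the proposition]
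  Fix an integer $c_1$ such that $\E(S)<c_1sn$ for all $n$, $s$ and all $s$-element sets $S\subseteq\{0,1\}^n$.
  Allow only lengths between $\log n$ and~$c_1sn$. The game is then finite, so a winning strategy can be found from $n$ and $s$ by search.
  Let Alice enumerate all allowed requests $(S,k)$ with $k>\E(S)$.
  This is legal, since the weight at $v$ is at most $\sum_S2^{-\KP(S\cnd v)}\le1$.

  Let $\bar s$ be a prefix-free code of $s$ of length $2\log s+O(1)$.
  On input $(\bar sq,v)$, our machine simulates the play with parameters $|v|$ and~$s$, and prints $S$ if $q$ is the answer to a request $(S,k)$ with $v\in S$.
  The rule for Bob makes this machine well defined and prefix-free.
  The answer to the request with $k=\max\{\E(S)+1,\lceil\log n\rceil\}$ gives the required program for~$S$.
\end{proof}

\subsection{Easy cases and the plan}\label{ss:easy}

We start with two observations.
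First, if all requests have the same length~$k$, Bob wins with overhead $\lceil\log s\rceil$ by the \emph{greedy strategy} of~\cite{bglvz,vitanyi}.
Indeed, fewer than $s2^k$ earlier requests intersect the current one, so some string of length $k+\lceil\log s\rceil$ is still available.
Second, Bob may sort the arriving requests into $q$ \emph{streams} and play a separate game for each. Prepending the number of the stream costs $\lceil\log q\rceil$ bits.

Let $\nu=\lceil\log(sn)\rceil$, and call $k_e-\nu$ the \emph{class} of~$e$.
We can afford only polynomially many streams in~$s$, so different classes must share the space.
To arrange this, Bob first spreads each request over many places, and chooses the answer only at the end.

A \emph{density} is a non-negative function on the Cantor space. It has \emph{depth} $L$ if it depends only on the first $L$ bits.
We then also view it as a function on $\{0,1\}^L$, whose elements we call \emph{blocks}.
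Its \emph{mass} is its integral, its \emph{height} is its maximum, and its \emph{support} is the set where it is positive.
An assignment of densities $f_e$ to requests has \emph{load} at most $\Lambda$ if
\[
  \sum_{e:\;v\in S_e}w_ef_e(\omega)\;\le\;\Lambda\qquad\text{for all vertices $v$ and all points $\omega$.}
\]
We always take $\Lambda\ge1$. All assignments are online: $f_e$ is fixed when $e$ arrives.

Bob starts with the constant density~1 and shrinks its support in several steps, keeping the mass large and the load small.
When requests of different classes with a common vertex have disjoint supports, he rounds each class separately.
We describe the steps starting from the last one.

\subsection{Rounding densities}

\begin{lemma}\label{lem:round}
  Suppose there are at most $2^{2^L}$ vertices and all requests have length~$k$.
  Suppose they come with densities $f_e$ of depth $L$, mass at least $1/8$, height at most $B$ and load at most~$\Lambda$, where $sB\le2^{k-L}$ and $B\ge1$.
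  Then Bob wins with overhead $\lceil\log(s\Lambda)\rceil+7$, and the interval of each answer lies in the support of the corresponding density.
\end{lemma}

\begin{proof}
  Let $\ell=2^L$. Bob uses answers of length $k+\lceil\log(s\Lambda)\rceil+7$. Each block has $M$ extensions of this length, where
  \[
    M\;\ge\;128s\Lambda2^k/\ell\;\ge\;128s^2B.
  \]
  Let $z_e$ denote the block that is extended by the answer to~$e$.
  A block $z$ is \emph{full for} $v$ if $z_e=z$ for at least $M/s$ requests containing~$v$.
  If a block is not full for any vertex of a new request, one of its extensions is a legal answer.

  For a set $Z$ of blocks, let $b_e(Z)=\frac{16}{\ell}\sum_{z\in Z}f_e(z)$. Consider the potential
  \[
    \Phi\;=\;\sum_v\;\sum_{Z\subseteq\{0,1\}^L}\;\prod_{e:\;v\in S_e}\frac{1+\mathbf 1[z_e\in Z]}{1+b_e(Z)},
  \]
  where the product is over the answered requests. Initially $\Phi\le2^{2\ell}$. We show that Bob can answer a new request $e$ while preserving this bound.

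  Let $Z$ be the set of blocks that are full for~$v$.
  By the load bound, the numbers $b_{e'}(Z)$ for requests $e'$ containing $v$ have sum at most $M\#Z/(8s)$.
  Since $1+b\le4^b$, the term of $\Phi$ for $(v,Z)$ is at least $2^{M\#Z/(2s)}$. Hence $\#Z\le4s\ell/M$.
  The blocks that are full for some vertex of $S_e$ thus carry mass at most $4s^2B/M\le1/32$ of~$f_e$, and the other blocks carry mass at least~$1/16$.

  Pick $z_e$ among these other blocks with probability proportional to~$f_e$.
  For every set~$Z$ we have $\Pr[z_e\in Z]\le b_e(Z)$, so $\Phi$ does not increase in expectation.
  Bob takes a value of $z_e$ for which it does not increase.
\end{proof}

\subsection{Separating labels}\label{ss:sep}

To shrink supports we would like to have an independent random variable for each vertex or set of vertices.
The next lemma imitates such variables with few additional bits. It is proven in section~\ref{ss:comb}.

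\begin{lemma}\label{lem:sample}
  Let $\mathcal A$ be a set of at most $2^{2^L}$ names, let $r\ge2$ and $h\ge1$ be integers, and let $0<\delta<1$.
  There are functions $\theta_a$, $a\in\mathcal A$, from the Cantor space to $[r]$, of depth $L+\lceil h\log r+2\log(1/\delta)\rceil$, with the following property.
  For every $\varphi\colon\{0,1\}^L\times[r]^{\mathcal A}\to[-1,1]$ that depends on at most $h$ coordinates of its second argument, the following averages differ by at most~$2\delta$:
  \begin{itemize}[leftmargin=*,label=--,itemsep=1pt]
    \item the \emph{real} average of $\varphi(z,\theta(\omega))$, where $\omega$ is uniform and $z$ is its $L$-bit prefix;
    \item the \emph{ideal} average of $\varphi(z,\theta)$, where $z$ and all $\theta_a$ are independent and uniform.
  \end{itemize}
\end{lemma}

\noindent
Below we define new densities as functions of $(z,\theta)$ and then substitute $\theta=\theta(\omega)$.
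The lemma holds for all $\varphi$ at once, so it does not matter that Alice knows the functions~$\theta_a$.

\begin{lemma}\label{lem:sep}
  Let $m\ge2$, $B\ge1$ and $L\ge\nu$ be integers, and let $R=(64m)^sB$.
  Suppose each request has weight at most $R^{-2s}$ and gives each of its vertices a label from a fixed $m$-element set.
  Suppose the requests come with densities $g_e$ of depth $L$, mass at least $1/4$, height at most $B$ and load at most~$\Lambda$.
  Then Bob can assign densities $f_e$ such that
  \begin{itemize}[leftmargin=*,label=--,itemsep=1pt]
    \item the support of $f_e$ lies in that of $g_e$, and $f_e$ has at least half the mass of~$g_e$;
    \item the depth is at most $L+10s^2\log R$, the height at most $R^{2s}$, and the load at most $256s^2\Lambda$;
    \item two requests that give different labels to a common vertex have disjoint supports.
  \end{itemize}
\end{lemma}

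\begin{proof}
  For a nonempty set $T$ of at most $s$ vertices, let $r_T=R^{2\#T-1}$.
  Call $T$ \emph{heavy} if it is a singleton or if
  \[
    w(T)\;\ge\;R^{2-2\#T}/(2^sB).
  \]
  Since $\sum_{T\ni v}w(T)\le2^{s-1}$, at any moment and for each vertex $v$ we have
  \begin{equation}\label{eq:heavy}
    \sum_{\text{heavy }T\ni v}\frac1{r_T}\;\le\;\frac{1+2^{2s-1}B}{R}\;\le\;(16m)^{-s}.
  \end{equation}
  In particular, $v$ lies in at most $R^{2s}$ heavy sets.
  When $e$ arrives, choose a partition $P(e)$ of $S_e$ into as few heavy sets as possible. At this moment no union of two or more parts is heavy.

  \medskip\noindent
  \emph{Bins.} Let $\kappa=16s\Lambda$. The following is done separately for each block $z\in\{0,1\}^L$ with $g_e(z)>0$. We call $w_eg_e(z)$ the \emph{local weight} of~$e$.
  For each $T\in P(e)$, put $e$ in the open bin that belongs to $T$ and to the labeling of $T$ given by~$e$; if there is none, open one.
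  The bins of $T$ in $z$ are numbered $1,2,\ldots$ in order of opening.
  A bin is closed once its total local weight reaches $\kappa/r_T$.
  Each local weight is at most $1/r_T$, so no bin holds more than $(\kappa+1)/r_T$.

  Let $N_T(z)$ be the current number of bins of $T$ in~$z$. At most $m^s$ of them are open. By~\eqref{eq:heavy} and the load bound,
  \begin{equation}\label{eq:bins}
    \sum_{T\ni v}\frac{N_T(z)}{r_T}\;\le\;16^{-s}+\frac\Lambda\kappa\;\le\;\frac1{8s}.
  \end{equation}
  Thus the numbers of the bins of $T$ lie in~$[r_T]$.

  \medskip\noindent
  \emph{The new densities.} Apply lemma~\ref{lem:sample} with the sets $T$ as names (there are at most $2^{sn}\le2^{2^L}$ of them), $r=R^{2s}$, $h=2s$ and $\delta=R^{-5s}$.
  The depth grows by at most $10s^2\log R$.
  Reducing modulo $r_T$, which divides $r$, we regard $\theta_T$ as an element of~$[r_T]$. Let
  \[
    F_e\;=\;g_e(z)\prod_{T\in P(e)}r_T\,\mathbf 1[\text{$e$ is in bin number $\theta_T$ of $T$}],
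    \qquad
    X_{e,T}\;=\sum_{e':\;T\in P(e')}w_{e'}F_{e'},
  \]
  where $e'$ runs over $e$ and the earlier requests. Both are at most $R^{2s}$. Put $f_e=0$ if
  \begin{enumerate}[label=(\roman*),itemsep=1pt]
    \item $\theta_{T'}\le N_{T'}(z)$ for some set $T'\notin P(e)$ that meets $S_e$, or
    \item $X_{e,T}>16s\kappa$ for some $T\in P(e)$.
  \end{enumerate}
  Otherwise put $f_e=F_e$.

  Suppose $f_e$ and $f_{e'}$ are positive at the same point, $e'$ is earlier than $e$, and $v$ is a common vertex.
  By~(i), the part $T$ of $e'$ that contains $v$ is also a part of~$e$.
  Both requests are in bin number $\theta_T$ of~$T$, so they give $v$ the same label.
  Moreover, all requests at $v$ that are positive at this point have $T$ as a part. Applying~(ii) to the last of them bounds the load by $16s\kappa=256s^2\Lambda$.

  \medskip\noindent
  \emph{The mass.} With $T'$ running over the heavy sets outside $P(e)$ that meet $S_e$, we have
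  \begin{equation}\label{eq:lower}
    f_e\;\ge\;F_e\;-\;\sum_{T'}F_e\,\mathbf 1[\theta_{T'}\le N_{T'}(z)]\;-\;\frac1{16s\kappa}\sum_{T\in P(e)}F_eX_{e,T}.
  \end{equation}
  Fix $z$ and take ideal averages over~$\theta$.
  The first term gives $g_e(z)$. By~\eqref{eq:bins}, the second gives at most $g_e(z)/8$.

  For the third, fix $T\in P(e)$ and sort the requests $e'$ in $X_{e,T}$ by the family $C=P(e)\cap P(e')$.
  The average of $F_eF_{e'}$ is $g_e(z)g_{e'}(z)\prod_{A\in C}r_A$ if the two requests share their bin for every $A\in C$, and is zero otherwise.
  The requests with $C=\{T\}$ therefore contribute at most $(\kappa+1)g_e(z)$ to the average of $F_eX_{e,T}$.
  If $\#C\ge2$, the union $W$ of $C$ is not heavy, and $\prod_{A\in C}r_A\le R^{2\#W-2}$.
  The requests with this $C$ contribute at most
  \[
    g_e(z)\cdot B\,w(W)\cdot R^{2\#W-2}\;\le\;2^{-s}g_e(z).
  \]
  There are at most $2^s$ families $C$, so the average of $F_eX_{e,T}$ is at most $(\kappa+2)g_e(z)\le2\kappa g_e(z)$.
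  Hence the third term also gives at most $g_e(z)/8$, and the ideal average of the right-hand side of~\eqref{eq:lower} is at least $3/4$ of the mass of~$g_e$.

  After expanding $X_{e,T}$, each summand in~\eqref{eq:lower} involves at most $2s$ names. The maxima of the absolute values of the summands add up to at most $R^{2s}(1+2sR^{2s})\le R^{4s+1}$.
  So the real average differs from the ideal one by at most $2R^{4s+1}\delta\le1/16$, which is at most a quarter of the mass of~$g_e$.
\end{proof}

Together, the two steps handle an exponentially long range of classes.

\begin{corollary}\label{cor:finish}
  Let $m\ge64$ be an integer and $J\ge120s^3\log m$.
  Suppose all classes lie in $[J,m)$, and the requests come with densities of depth at most $\nu+J/4$, mass at least $1/4$, height at most $m$ and load at most~$\Lambda$.
  Then Bob wins with overhead $\log(s^3\Lambda)+O(1)$, with each answer inside the support of the given density.
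\end{corollary}

\begin{proof}
  Let each request label its vertices with its class, and apply lemma~\ref{lem:sep} with $B=m$ and $L=\nu+\lfloor J/4\rfloor$.
  We have $\log R\le3s\log m$, so the new densities have depth at most $\nu+J/2$ and height at most~$2^{J/4}$.
  Since $s2^{J/4}\le2^{J/2}$, lemma~\ref{lem:round} applies to each class.
  Intersecting requests of different classes get incomparable answers because their supports are disjoint.
\end{proof}

\subsection{Scales and groups}\label{ss:scales}

To cover all classes, we separate longer and longer ranges from each other, one at a time.
Lemma~\ref{lem:sep} cannot be used for this, since every application multiplies the load by $256s^2$. We prepare a step that is almost free.

Let $Q_1=2^{10s^3}$ and $Q_{i+1}=Q_i^{36s^2}$. Since $120s^3(36s^2)^s\le Q_1/\log Q_1$, we have
\begin{equation}\label{eq:scales}
  Q_i\;\ge\;120s^3\log Q_{i+s}\qquad\text{for all $i\ge1$.}
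\end{equation}
Bob maintains graphs $G_1\subseteq G_2\subseteq\ldots$ on the vertices, which grow during the game.
Distinct vertices $u$ and $v$ are adjacent in $G_i$ if $w(\{u,v\})\ge1/Q_i$, or if $i>1$ and their distance in $G_{i-1}$ is at most~$2s$.

\emph{A ball of radius 1 in $G_i$ has at most $Q_i^2$ vertices.}
Indeed, the first rule gives at most $(s-1)Q_i$ neighbors, and by induction the second gives fewer than $Q_{i-1}^{4s}\le Q_i$.
It follows that a vertex lies in at most $Q_i^{4s}$ connected sets of size at most~$s$, because each of them is traced by a walk of $2s$ steps from this vertex (a step may stay in place).

When a request $e$ arrives, let $P_i(e)$ be the partition of $S_e$ into the components of the subgraph of $G_i$ induced on~$S_e$. It is never updated later.
These partitions get coarser with~$i$, so $P_i(e)\ne P_{i+1}(e)$ for at most $s-1$ indices~$i$.
Hence there is a $\rho\in[s]$ such that
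\begin{equation}\label{eq:stable}
  P_i(e)=P_{i+1}(e)\qquad\text{for } i=\rho,\ \rho+s,\ \rho+2s,\ \ldots
\end{equation}
Bob sorts the requests of class at least $Q_{s+1}$ into $s$ streams according to the least such~$\rho$.
Fix one stream, and call the indices in~\eqref{eq:stable} its \emph{scales}.
A request \emph{takes part} in scale $i$ if its class is at least~$Q_{i+1}$. So $i$ is its last scale exactly when its class lies in $[Q_{i+1},Q_{i+s+1})$.

If $e$ takes part in scale $i$, each part $T\in P_i(e)$ gets a \emph{tag}.
The tag is $0$ if $i$ is the last scale of~$e$. Otherwise it is the size of the part of $P_{i+s}(e)$ that contains~$T$.
To start, let $P_{\rho-s}(e)$ be the partition into singletons, tagged by the second rule.

We call an assignment of densities $g_e$ \emph{$(i,\lambda)$-aligned} if the following holds at every point~$\omega$.
\begin{enumerate}[label=(A\arabic*),itemsep=1pt]
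  \item If $g_e(\omega)>0$ and $g_{e'}(\omega)>0$, then any intersecting parts of $P_i(e)$ and $P_i(e')$ are equal and have the same tag.
  \item For each set $T$, we have $\sum_{e:\,T\in P_i(e)}w_eg_e(\omega)\le\lambda\,(\#T)^3$.
\end{enumerate}
The factor $(\#T)^3$ pays for merging. A part that at least doubles gains so much room that its conflicts become rare.
A part that does not double gains little, but it is then the largest piece of the new part, and we let it make the random choice, so that it has no conflicts at all.

\subsection{Merging groups}\label{ss:merge}

\begin{lemma}\label{lem:merge}
  Let $i$ be a scale, $Q=Q_i$, $\lambda\ge1$ and $L\ge\nu$.
  Suppose the requests that take part in scale $i$ come with $(i-s,\lambda)$-aligned densities $g_e$ of depth $L$ and height at most~$Q$.
  Then Bob can assign to them $(i,(1+2/Q)\lambda)$-aligned densities $f_e$ of depth at most $L+Q^{2s+1}$ and height at most~$Q_{i+1}$.
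  The support of $f_e$ lies in that of~$g_e$, and the mass drops by at most~$1/Q$.
\end{lemma}

\begin{proof}
  We use the parameters
  \[
    r=Q^{6s},\qquad\eta=\frac1{4rQ},\qquad H=Q^{7s^2},\qquad\delta=\frac1{Q_{i+1}}=Q^{-36s^2}.
  \]
  They satisfy $Q(2r)^s\le H$ and $\eta^{-2}\le H$. Every local weight $w_eg_e(z)$ is at most $2^{-Q_{i+1}}Q\le\eta$.

  Fix a block $z\in\{0,1\}^L$ and consider only requests with $g_e(z)>0$. Call the parts of their partitions $P_{i-s}(e)$ \emph{atoms}.
  By~(A1), different atoms are disjoint, and each atom has a single tag.
  Each $T\in P_i(e)$ is a union of atoms, all with tag~$\#T$.
  An atom is \emph{major} if its size is more than half of its tag, and \emph{minor} otherwise.
  The \emph{owner} of $T$ is its largest atom, with ties broken lexicographically.
  Let $\alpha_T=\#A/\#T$ if $T$ has a major atom~$A$, let $\alpha_T=0$ if it has none, and put $\sigma_T=(1+\alpha_T)/2$.

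  \medskip\noindent
  \emph{Bins.} For each $T\in P_i(e)$, put $e$ in the open bin that belongs to $T$ and to the tag of $T$ in~$e$; if there is none, open one.
  The bin is closed once its total local weight reaches
  \[
    c_T\;=\;(1+1/Q)\,\lambda\,(\#T)^3\sigma_T/r.
  \]
  Thus it never holds more than $c_T+\eta$. We claim that for an atom $A$ with tag~$t$,
  \begin{equation}\label{eq:count}
    \#\{\text{bins whose set contains }A\}\;\le\;
    \begin{cases} r&\text{if $A$ is major,}\\ r\,\#A/(2t)&\text{if $A$ is minor.}\end{cases}
  \end{equation}
  Let $\alpha=\#A/t$. By~(A2), these bins together hold local weight at most $\lambda(\#A)^3$.
  If $A$ is major, their sets satisfy $\sigma_T=(1+\alpha)/2\ge\alpha^3$. If $A$ is minor, they satisfy $\alpha^3/\sigma_T\le2\alpha^3\le\alpha/2$.
  In both cases the number of closed bins is at most the right-hand side of~\eqref{eq:count} divided by $1+1/Q$.
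  This leaves room for at least $r/(2s(Q+1))$ open bins.
  There are at most $(s+1)Q^{4s}$ open ones, because their sets are connected in~$G_i$. This number is smaller, and the claim follows.

  \medskip\noindent
  \emph{Selecting bins.} Number the bins with a given owner $1,2,\ldots$ in order of opening. By~\eqref{eq:count} the numbers lie in~$[r]$.
  Apply lemma~\ref{lem:sample} with the vertices as names, with $r$ and $\delta$ as above, and with $h=2sQ^{2s}$. The depth grows by at most $Q^{2s+1}$.
  A bin is \emph{proposed} if its number equals $\theta_v$, where $v$ is the least vertex of its owner.
  It is \emph{selected} if it is proposed and no bin that was opened earlier and has an intersecting set is proposed.
  So different selected bins have disjoint sets.

  Let $\beta$ be a bin with set $T$, and let $\pi_\beta$ be the ideal probability that it is selected. We show that
  \[
    \pi_\beta\;\ge\;\sigma_T/r.
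  \]
  Condition on $\beta$ being proposed. Then no other bin with the same owner is proposed, and each bin with another owner is proposed with probability~$1/r$.
  A major atom owns every bin whose set contains it.
  Hence a bin with another owner whose set meets $T$ contains a minor atom of~$T$.
  By~\eqref{eq:count} there are at most $r(1-\alpha_T)/2=r(1-\sigma_T)$ such bins, and the union bound gives the inequality.

  Put $Y_\beta=\mathbf 1[\beta\text{ is selected}]/\pi_\beta$. It has ideal average~1 and is at most $r/\sigma_T\le2r$.
  It depends only on the variables $\theta_v$ with $v\in\Gamma(T)$, where $\Gamma(T)$ is the set of vertices within distance $s$ of $T$ in~$G_i$, taken at any time after $\beta$ is opened.
  Note that $\#\Gamma(T)\le\#T\cdot Q^{2s}$.

  When $e$ arrives, $G_{i+1}$ has no edges between different parts of $P_i(e)$, by~\eqref{eq:stable}.
  So these parts are at distance more than $2s$ in~$G_i$, and their sets $\Gamma(T)$ are disjoint.
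  Therefore \emph{the variables $Y_\beta$ for the bins of one request are independent under the ideal distribution of~$\theta$.}

  \medskip\noindent
  \emph{The new densities.} Let $F_e$ be the product of $g_e(z)$ and the variables $Y_\beta$ for all bins of~$e$.
  For $T\in P_i(e)$, let $Z_{e,T}$ be the product of $Y_\beta$ over the bins of $e$ whose set is not~$T$, and let
  \[
    \Delta_{e,T}\;=\;\sum_{e'}w_{e'}g_{e'}(z)\,(Z_{e',T}-1).
  \]
  Here $e'$ runs over $e$ and the earlier requests that are in the same bin of $T$ as~$e$.
  If $g_e(z)=0$, let $F_e=\Delta_{e,T}=0$.
  Put $f_e=F_e$ if $\Delta_{e,T}\le\eta$ for all $T\in P_i(e)$, and $f_e=0$ otherwise. The height is at most $H\le Q_{i+1}$.

  Where $f_e$ is positive, all bins of $e$ are selected. This gives~(A1).
  For~(A2), fix a point and a set~$T$. The requests with a positive contribution lie in one bin~$\beta$. If $e$ is the last of them, the sum in~(A2) is at most
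  \[
    Y_\beta\,(c_T+\eta+\Delta_{e,T})\;\le\;\frac r{\sigma_T}(c_T+2\eta)\;\le\;(1+1/Q)\lambda(\#T)^3+1/Q\;\le\;(1+2/Q)\lambda(\#T)^3.
  \]

  \medskip\noindent
  \emph{The mass.} Now let $z$ vary. We have
  \begin{equation}\label{eq:cheb}
    f_e\;\ge\;F_e-H\eta^{-2}\sum_{T\in P_i(e)}\Delta_{e,T}^2.
  \end{equation}
  By independence, the ideal average of $F_e$ is the mass of~$g_e$.
  In all blocks, $F_e$ involves only names in $\Gamma(S_e)$, so its real average is smaller by at most $2H\delta$.

  Fix $T\in P_i(e)$ and write $\Delta_{e,T}=\sum w_{e'}\psi_{e'}$, where $e'$ runs over all requests so far with $T\in P_i(e')$.
  Here $\psi_{e'}=g_{e'}(z)(Z_{e',T}-1)$ in the blocks where $e$ and $e'$ share a bin of~$T$, and $\psi_{e'}=0$ in the other blocks.
  The weights $w_{e'}$ have sum at most~1. We have $|\psi_{e'}|\le H$, the ideal average of $\psi_{e'}$ is zero in each block, and $\psi_{e'}$ involves only names in $\Gamma(S_{e'}\setminus T)$.
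  Hence $\psi_{e'}\psi_{e''}$ has ideal average zero, unless some $u\in S_{e'}\setminus T$ is within distance $2s$ of $S_{e''}$ in the current graph~$G_i$.

  For a fixed $e''$ there are at most $sQ^{4s}$ candidates for~$u$. Fix one of them, and fix $v\in T$.
  When the last request $e'$ of the sum with $u\in S_{e'}\setminus T$ arrived, $u$ and $v$ were not adjacent in~$G_{i+1}$, by~\eqref{eq:stable}.
  So all such requests together have weight less than $1/Q_{i+1}=\delta$.
  It follows that the ideal average of $\Delta_{e,T}^2$ is at most $H^2sQ^{4s}\delta$.
  Each product $\psi_{e'}\psi_{e''}$ involves at most $h$ names, so the real average is at most $H^2(sQ^{4s}+2)\delta$.
  By~\eqref{eq:cheb}, the mass drops by at most
  \[
    2H\delta+sH^4(sQ^{4s}+2)\delta\;\le\;H^5\delta\;=\;Q^{-s^2}\;\le\;1/Q.\qedhere
  \]
\end{proof}

\subsection{The winning strategy}

\begin{proof}[Proof of proposition~\ref{prop:game}]
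  Bob uses $s+3$ streams, and wins in each of them with overhead at most $8\log s+O(1)$.

  The first stream takes the classes below $1200s^6$. All classes exceed $-\log s-1$, so there are $O(s^6)$ of them.
  Playing greedily for each class gives overhead $7\log s+O(1)$.

  The next two streams take the classes in $[1200s^6,Q_1)$ and in $[Q_1,Q_{s+1})$.
  For both, corollary~\ref{cor:finish} applies to the constant densities~1. Its condition on $J$ holds by the choice of $Q_1$ and by~\eqref{eq:scales}.

  The remaining $s$ streams are those of section~\ref{ss:scales}. Fix one, with first scale~$\rho$.
  Apply lemma~\ref{lem:sep} to the constant densities~1, with $L=\nu$, $B=\Lambda=1$, $m=s$, and the tags of the singletons as labels.
  This gives $(\rho-s,256s^2)$-aligned densities of mass at least $1/2$, height at most $(64s)^{2s^2}\le Q_1$ and depth at most $\nu+Q_1$.

  Next, pass each request through the procedure of lemma~\ref{lem:merge} for all scales in which it takes part, in increasing order.
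  After scale~$i$, the height is at most $Q_{i+1}\le Q_{i+s}$, as the next scale requires, and the depth is at most
  \[
    \nu+Q_1+\sum_{j\le i}Q_j^{2s+1}\;\le\;\nu+Q_{i+1}/4.
  \]
  Since $\sum_j1/Q_j\le1/4$ and $\prod_j(1+2/Q_j)\le2$, these densities have mass at least $1/4$ and are $(i,512s^2)$-aligned.
  By (A1) and~(A2), their load is at most $512s^5$.

  For each scale $i$, Bob answers the requests whose last scale is $i$ by corollary~\ref{cor:finish}, with $J=Q_{i+1}$ and $m=Q_{i+s+1}$.
  This is allowed by~\eqref{eq:scales}, and the overhead is $8\log s+O(1)$.

  Finally, consider two requests with a common vertex and with last scales $i<i'$.
  In scale $i$, the part containing this vertex has tag $0$ in the first request and a positive tag in the second.
  By~(A1), their supports are disjoint after this scale. Later steps only shrink supports, so the answers are incomparable.
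\end{proof}

\subsection{Proof of the sampling lemma}\label{ss:comb}

\begin{proof}[Proof of lemma~\ref{lem:sample}]
  Let $L'$ be the depth in the statement. Choose all values $\theta_a(z')$, for $a\in\mathcal A$ and $z'\in\{0,1\}^{L'}$, independently and uniformly.
  Fix a nonempty set $A$ of at most $h$ names and a set $X\subseteq\{0,1\}^L\times[r]^A$.
  The real probability of $X$ is an average of $2^{L'}$ independent indicators, and its expectation is the ideal probability.
  By Hoeffding's inequality, it exceeds the expectation by more than $\delta$ with probability at most
  \[
    \exp(-2\delta^22^{L'})\;\le\;\exp(-2\cdot2^Lr^h).
  \]
  There are at most $2^{h2^L}\cdot2^{2^Lr^h}\le2^{2\cdot2^Lr^h}$ pairs $(A,X)$, so for some choice of the values this happens for none of them.
  Then for each $A$, the real and ideal distributions of $(z,(\theta_a)_{a\in A})$ are within total variation distance~$\delta$, and the lemma follows.
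\end{proof}

\noindent
This completes the proof of theorem~\ref{th:main}.

\section{Proof of theorem~\ref{th:gap}}\label{sec:gap}

\subsection{The upper bound}

If $\E(x,y)\ge\log n-1$, theorem~\ref{th:main} gives a constant error.
Otherwise let $k=\E(x,y)+1$ and $u=\lceil\log n\rceil-k$, so that $1\le u\le t$.
Enumerate all pairs of distinct $n$-bit strings with $\E<k$ as requests of length~$k$, and answer them greedily.
The program is a prefix-free code of~$u$, of length at most $\log t+2\log\log t+O(1)$, followed by the answer for $\{x,y\}$.
The machine recovers $k$ from $u$ and the length of its input, so it knows where the program ends.
This proves~(a).

\subsection{A strategy for Alice}

For~(b) it suffices to treat the smallest distance. Let $U$ and $U'$ be prefix-stable machines that are optimal for it.
Let $\gamma$ be the largest integer with $(2^{\gamma+2}+1)(\gamma+3)\le t/2$. Then $\gamma=\log t-\log\log t-O(1)$, and $\gamma\ge1$ for large~$t$. Put
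\[
  d=2^{-\gamma},\qquad N=4/d,\qquad k_i=\lfloor\log n\rfloor-i(\gamma+3),\qquad\eps_i=2^{-k_i}\qquad(0\le i\le N).
\]
We have $k_i\ge\log n-t/2\ge\gamma+3$, $\;\eps_{i-1}/\eps_i=d/8$, and $\sum_{i\ge1}1/\eps_i\le n/8$.

Fix a set $V_0$ of $2^{\lfloor n/2\rfloor}$ strings of length~$n$, called \emph{leaves}. The other $n$-bit strings are \emph{centers}.
To make a request of length $k$ for a center $x$ and a leaf~$y$, Alice searches for a $k$-bit string $p$ with $U(p,x)=y$ and $U'(p,y)=x$, and waits until she finds one.
We call $[p]$ the answer.
By prefix-stability, she waits forever only if the distance exceeds~$k$.
Also, the answers for different pairs with a common center or a common leaf are disjoint.

Alice plays in stages $i=1,\ldots,N$. Suppose that every request is answered.
We show that after stage $i$ she has a set $V_i$ of leaves and a union $W_i$ of intervals of size $\eps_i$ such that
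\begin{itemize}[leftmargin=*,label=--,itemsep=1pt]
  \item for every $y\in V_i$, each of these intervals meets an answer at~$y$;
  \item the measure $\mu(W_i)$ is at least $id/2$;
  \item $\#V_i\ge2^{-2-1/\eps_i}\,\#V_{i-1}$.
\end{itemize}
Initially $W_0$ is empty. Since $2N\le\log n$ and $n$ is large, the last condition keeps $\#V_i\ge2^{n/4}$.

\medskip\noindent
\emph{Stage $i$.} The \emph{pattern} of a leaf $y\in V_{i-1}$ is the union of the intervals of size $\eps_i$ that meet an answer at~$y$. It contains~$W_{i-1}$.
The leaf is \emph{done} if its pattern has measure at least $\mu(W_{i-1})+d/2$.
It is \emph{available} if it is not done and has received fewer than $4a$ requests in this stage, where $a=d/(2\eps_i)$.

As long as there are $d/\eps_{i-1}$ available leaves with the same pattern, take an unused center and join it to that many of them by requests of length~$k_{i-1}$.
When this is no longer possible, let $W_i$ be the most frequent pattern among the done leaves, and let $V_i$ consist of the done leaves with this pattern.
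\emph{End of the stage.}

\medskip\noindent
Only the size of $V_i$ needs an argument.
Consider one star, and let $W$ be the common pattern of its leaves.
Its answers are disjoint intervals of size $\eps_{i-1}$ with total measure~$d$.
None of them lies in~$W_{i-1}$, since it would meet an earlier answer at its leaf.
As $\mu(W\setminus W_{i-1})<d/2$, more than half of them lie outside~$W$, and each of those enlarges the pattern of its leaf by~$\eps_i$.

A leaf is done after at most $a$ enlargements. Hence the stage has at most $2a\,\#V_{i-1}$ requests, and at most half of the leaves receive $4a$ of them.
At the end, at most $2^{1/\eps_i}d/\eps_{i-1}\le n2^{n/8}\le\#V_{i-1}/4$ leaves are available.
So at least a quarter of the leaves are done. There are at most $2^{1/\eps_i}$ patterns, which gives the bound on~$\#V_i$.

We also check Alice's resources; these bounds hold whether or not all requests are answered.
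The total weight at a center is at most~$d$. At a leaf it is at most $4a\eps_{i-1}=d^2/4$ in each stage, hence at most $d$ in total.
Thus a leaf gets at most $d/\eps_0\le n$ requests, and at most $n2^{n/2}$ centers are used. For large $n$ there are enough of them.

\subsection{The size of the gap}

Since $\mu(W_N)\ge2$ is impossible, some request $(x,y,k)$ is never answered. The distance between $x$ and $y$ then exceeds~$k$, and $k\ge\log n-t/2$.

Alice's requests can be enumerated from $n$ and $\gamma$, and at each string they satisfy $\sum2^{\gamma-k}\le1$. By the Kraft--Chaitin lemma,
\[
  \E(x,y)\;\le\;k-\gamma+2\log\gamma+O(1)\;\le\;k-\log t+3\log\log t+O(1).
\]
It remains to check that $\E(x,y)\ge\log n-t$.
If $\E(x,y)=\log n-u$ with $u>t$, then item~(a) bounds the distance by $\log n-u+O(\log u)$. For large $t$ this is less than~$k$, a contradiction.
Theorem~\ref{th:gap} is proven.

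\section{Strings of different lengths}\label{sec:lengths}

We prove theorem~\ref{th:lengths}.
The input no longer determines~$n$, so we play a single game with $s=2$ on the set of all strings. Bob needs a computable strategy with constant overhead.

\subsection{A strategy with private addresses}

Let $d(L)=\lceil2\log L\rceil$, and let $V_L$ now denote the set of strings of length at most $2^L/L^{12}$.
The following lemma, proven in the next subsection, lets each string translate blocks into its own addresses.

\begin{lemma}\label{lem:address}
  For some $L_0$ there is a computable family of maps $\phi_v^L\colon\{0,1\}^L\to\{0,1\}^{d(L)}$, for $L\ge L_0$ and $v\in V_L$, such that
  \begin{itemize}[leftmargin=*,label=--,itemsep=1pt]
    \item if $z$ is a prefix of $z'$, then $\phi_v^{|z|}(z)$ is a prefix of $\phi_v^{|z'|}(z')$;
    \item for any three different strings in $V_L$ and a uniform $z\in\{0,1\}^L$, each triple of values of their maps has probability between $\frac12\cdot2^{-3d(L)}$ and $2\cdot2^{-3d(L)}$.
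  \end{itemize}
\end{lemma}

\begin{proof}[Proof of theorem~\ref{th:lengths}]
  Let $L(k)=k-\lceil6\log k\rceil$. Choose $k_0\ge30$ such that $L(k)\ge L_0$ for $k\ge k_0$ and $\sum_{k\ge k_0}L(k)^{-2}\le1/2$.
  Alice enumerates all requests $(\{x,y\},k)$ with $k\ge k_0$, $k>\E(x,y)$ and $x,y\in V_{L(k)}$. As in section~\ref{ss:game}, the weight at each string is at most~1.

  Each string $v$ packs its requests of length $k$, in order of arrival, into bins of total weight $2\cdot2^{-d}$, where $d=d(L(k))$.
  A new bin gets an \emph{address} of length~$d$.
  The sum of $2^{-d}$ is at most $1/2$ over the full bins of~$v$, and at most $\sum_kL(k)^{-2}\le1/2$ over the others.
  By the Kraft--Chaitin lemma, the addresses of $v$ can be chosen pairwise incomparable.

  Let $e=(\{x,y\},k)$, $L=L(k)$ and $d=d(L)$. For $z\in\{0,1\}^L$, put $F_e(z)=4^d$ if $\phi_x^L(z)$ and $\phi_y^L(z)$ are the addresses of the bins of $e$ at $x$ and at~$y$, and $F_e(z)=0$ otherwise.
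  The mass of $F_e$ lies between $1/2$ and~$2$.
  By the first item of the lemma, requests in different bins of a common string have disjoint supports. This includes all intersecting requests of different lengths.

  Let $X_{e,x}=\sum2^{-k}F_{e'}$, over $e$ and the earlier requests in its bin at~$x$. Define $X_{e,y}$ in the same way.
  If $e'\ne e$, then $e$ and $e'$ involve three different strings, so $F_eF_{e'}$ has mass at most $2\cdot2^d$.
  Hence $F_eX_{e,x}$ has mass at most
  \[
    (2\cdot2^{-d})(2\cdot2^d)+2^{-k}\cdot2\cdot4^d\;\le\;5.
  \]
  Let $f_e=F_e$ where both $X_{e,x}$ and $X_{e,y}$ are at most~$40$, and $f_e=0$ elsewhere.
  These densities have load at most $40$ and mass at least $1/2-2\cdot5/40=1/4$.

  Since $\#V_L\le2^{2^L}$ and $2\cdot4^d\le8k^4\le2^{k-L}$, lemma~\ref{lem:round} applies to each length, with constant overhead.
  Its strategy is computable because the potential is rational.
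  As in section~\ref{ss:game}, we get $\D(\{x,y\})\le k+O(1)$ for every request.

  Now let $x\ne y$ satisfy the assumptions of the theorem, and let $k=\E(x,y)+1$.
  For large $n$ we have $k\ge k_0$ and
  \[
    2^{L(k)}/L(k)^{12}\;\ge\;2^k/(2k^{18})\;\ge\;n,
  \]
  since $2^k/k^{18}$ increases for $k\ge30$ and $k\ge\log n+19\log\log n$.
  So $(\{x,y\},k)$ is requested. Small values of $n$ concern only finitely many pairs.
\end{proof}

\subsection{Proof of the address lemma}

\begin{proof}[Proof of lemma~\ref{lem:address}]
  Take $L_0$ large, so that in particular the sets $V_L$ increase from $L_0$ on.
  We construct the maps by induction on~$L$, keeping the probability of each triple of values between $2^{-3d(L)}\prod_{j=L_0}^L(1-j^{-2})$ and $2^{-3d(L)}\prod_{j=L_0}^L(1+j^{-2})$.
  Both products lie in $[1/2,2]$.

  To define $\phi_v^L(z)$, start from the value of $\phi_v^{L-1}$ on the first $L-1$ bits of~$z$, or from the empty string if this map does not exist.
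  Append random bits up to length $d(L)$, independently for all $v$ and~$z$.

  Fix three strings and three values. The number of blocks $z$ that produce these values is a sum of independent indicators.
  By the induction hypothesis, summed over the unused coordinates if some strings are new, its expectation is $2^{L-3d(L)}$ times a number between the two products for $L-1$.
  In particular, it is at least $2^L/(16L^6)$.
  By the Chernoff bound, the relative deviation exceeds $L^{-2}$ with probability at most $2\exp(-2^L/(48L^{10}))$.
  There are at most $8L^6\cdot2^{3+3\cdot2^L/L^{12}}$ choices of strings and values.
  For large $L_0$, the union bound shows that a good extension exists, and we find one by search.
\end{proof}

\section{Open questions}\label{sec:open}

By theorem~\ref{th:gap}, the threshold in theorem~\ref{th:lengths} is optimal up to an additive term $O(\log\log n)$.

\begin{question}
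  Does $\E(x,y)\ge\log\max(|x|,|y|)$ imply that the prefix distances equal $\E(x,y)+O(1)$?
\end{question}

\noindent
The greedy strategy loses $\log s$ bits for a single length, and our strategy loses $9\log s+O(1)$ for all lengths together.

\begin{question}
  What is the least factor that can replace $11$ in theorem~\ref{th:main}?
\end{question}

\noindent
The other two questions of~\cite{precise} ask whether the four distances always coincide and whether they always satisfy the triangle inequality. We do not settle them.
By theorem~\ref{th:main}, counterexamples among $n$-bit strings can only occur at distances up to $\log n+O(1)$.

\end{document}
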